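\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\kt}{k[\![t]\!]}
\newcommand{\kl}{k(\!(t)\!)}
\newcommand{\Kb}{\overline K}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ord}{\operatorname{ord}}

\title[Approximation of rational places]{Discrete approximation of rational places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a function field over a field $k$ of characteristic $p$. Kuhlmann stated in 2004 that every rational place of $F$ admitting local uniformization is a patch limit of discrete rational places. The proof was recently found to be flawed. We prove the statement in transcendence degree at most four, over every ground field.

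Moreover, we show that the statement in transcendence degree $n+1$ is equivalent to the hypothesis (R4) on large fields in transcendence degree $n$. Both results extend to places which are tamely ramified over a rational function field. It follows that elimination of wild ramification implies (R4).
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field of characteristic $p>0$, and let $F$ be a function field over $k$; that is, a finitely generated extension. Its transcendence degree will be called the \emph{dimension} of $F$. We identify the places of $F/k$ with the valuations of $F$ which are trivial on $k$.

Such a valuation $v$ is \emph{rational} if its residue field is $k$, and \emph{discrete} if its value group is $\Z$. It \emph{admits local uniformization} if it has a regular center on some model of $F/k$.

The \emph{patch topology} on the set of valuations has a basis formed by the sets
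\begin{equation}\label{patch}
\left\{w\mid w(a_1),\dots,w(a_r)\ge0,\quad w(b_1),\dots,w(b_s)>0\right\},\qquad a_i,b_j\in F.
\end{equation}
We call a rational valuation \emph{approximable} if each of its patch neighbourhoods contains a discrete rational valuation. By convention, the trivial valuation on $F=k$ is approximable too.\medskip

A field $k$ is \emph{large} if it is existentially closed in $\kl$ \cite{Pop}. F.-V. Kuhlmann proved that a perfect large field is existentially closed in every extension with a rational valuation \cite[Thm.17]{Ku04}. The same assertion for arbitrary large fields is the hypothesis (R4) of S. Anscombe, P. Dittmann and A. Fehm. They showed that it yields an axiomatization and a decision procedure for the existential theory of $\mathbb F_q(\!(t)\!)$ with a constant for $t$ \cite{ADF}. Further applications may be found in \cite{AF,Dit}. In characteristic $p$, this hypothesis is the conjunction of the following statements, for all $n$.\medskip

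\noindent(R4)$_n$\quad\emph{Every large field $k$ of characteristic $p$ is existentially closed in every function field over $k$ which has dimension at most $n$ and admits a rational valuation.}\medskip

In \cite[Thm.13]{Ku04} it is claimed that all rational valuations admitting local uniformization are approximable. H. Knaf and Kuhlmann have recently reported that the proof is flawed \cite[Sec.1]{KK}. They recover the existence of \emph{some} discrete rational valuation, and leave unrepaired the claim that it can be found close to the given one.

The difficulty is that the functions $a_i,b_j$ in (\ref{patch}) need not be regular at the given regular center, and blowing up to make them so may create singularities. In dimension at most three, the resolution theorem of V. Cossart and O. Piltant \cite{CP} removes this difficulty.\medskip

In this paper we determine the exact strength of Kuhlmann's claim. Our main result, Theorem \ref{main}, contains the equivalence
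\begin{equation}\label{shift}
\mbox{the claim holds in dimension}\le n+1\quad\Longleftrightarrow\quad\mbox{(R4)}_n.
\end{equation}

Because of the shift in the dimension, the claim is true in dimension four, over every field (Corollary \ref{four}). In all dimensions together, it is equivalent to (R4). We do not prove (R4) itself, so that the claim remains conditional from dimension five on.

In (\ref{shift}), local uniformization may be weakened to the existence of a transcendence basis over which $v$ has local degree prime to $p$. Hence, (R4) follows from the elimination of wild ramification (Corollary \ref{elim}). This strengthens \cite[Prop.2.3]{ADF}, where (R4) is deduced from local uniformization.\medskip

In section \ref{secPrelim} we express approximability in terms of arcs. Section \ref{secSpec} contains the main tool, Theorem \ref{spec}. It specializes a transcendental element over a valued field of any rank to an algebraic one, without enlarging the residue field, while preserving finitely many inequalities and finitely many radicals of order prime to $p$. In section \ref{secMain} we use this specialization to lower the dimension by one, and we prove (\ref{shift}).

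\section{Preliminaries}\label{secPrelim}

All fields have characteristic $p>0$. For a valued field $N$, we denote by $\oo_N$, $\m_N$, $vN$ and $N^h$ its valuation ring, maximal ideal, value group and henselization. A reference for general valuation theory is \cite{EP}.

\subsection{Rational valuations and arcs}

Let $v$ be a rational valuation on a function field $F/k$, with residue map $\pi\colon\oo_F\to k$. The extension $F/k$ is then separable \cite[Lem.9]{KK}.

\begin{definition}
Let $A\subset\oo_F$ be a finitely generated $k$-algebra, and let $g\in A$ be non-zero. An \emph{arc} for $(A,g)$ is a $k$-algebra homomorphism $\varphi\colon A\to\kt$ such that
$$
\varphi(g)\ne0,\qquad \varphi(a)\equiv\pi(a)\pmod t,\quad\forall\,a\in A.
$$
\end{definition}

\begin{lemma}\label{arcs}
The valuation $v$ is approximable if and only if every such pair $(A,g)$ admits an arc.
\end{lemma}

\begin{proof}
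We may assume $F\ne k$. Suppose that $v$ is approximable, and let $a_1,\dots,a_r$ generate $A$. There is a discrete rational valuation $w$ with $w(a_i-\pi(a_i))>0$ for all $i$. The completion of $F$ at $w$ is $\kl$, and the embedding of $A$ into it is an arc.

Conversely, consider a neighbourhood of $v$ as in (\ref{patch}). Choose $A$ with field of fractions $F$, containing all $a_i,b_j$ and a separating transcendence basis $y=(y_1,\dots,y_n)$. Choose $g$ such that $A_g$ is \'etale over $k[y]$. An arc for $(A,g)$ extends to a homomorphism $\varphi\colon A_g\to\kl$.

Since $\kl$ has infinite transcendence degree over $k$, there exist $\xi_1,\dots,\xi_n\in\kt$ algebraically independent over $k(t,\varphi(y))$. By the implicit function theorem, for $N$ large enough there is a homomorphism $\varphi'\colon A_g\to\kl$ with $\varphi'(y_i)=\varphi(y_i)+t^N\xi_i$, which is congruent to $\varphi$ modulo $t$ on $A$.

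This map is injective on $k[y]$. Hence it is injective, because $F/k(y)$ is algebraic. The $t$-adic valuation induces on $F$ a discrete rational valuation lying in the given neighbourhood.
\end{proof}

\begin{lemma}\label{hensel}
Let $L/k$ be a function field with an approximable rational valuation. The valuation induced on any function field $F/k$ contained in $L^h$ is approximable.
\end{lemma}

\begin{proof}
Take a pair $(A,g)$ for $F$, and $h\in\oo_L$ with $v(h)=v(g)$. Let $A'=A[h/g]\subset\oo_{L^h}$.

The ring $\oo_{L^h}$ is the henselization of the local ring $\oo_L$. Thus, it is a filtered colimit of algebras $B$, each of them \'etale over a finitely generated $k$-algebra $B_0\subset\oo_L$. The inclusion of $A'$ factors through one of them. We may assume that $h\in B_0$ and that the two images of $h$ in $B$ coincide.

Since $B/B_0$ is \'etale, an arc for $(B_0,h)$ extends to a homomorphism $B\to\kt$ lifting the map $B\to\oo_{L^h}\to k$. The induced homomorphism on $A'$ does not vanish at $h=g\cdot(h/g)$. Therefore, it restricts to an arc for $(A,g)$.
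\end{proof}

\subsection{Tamely generated valuations}

For a finite extension $F/L$ of valued fields, the integer $[F^h\colon L^h]$ is called the \emph{local degree}.

\begin{definition}
A rational valuation on $F/k$ is \emph{tamely generated} if there is a transcendence basis $y$ such that the local degree of $F/k(y)$ is prime to $p$.
\end{definition}

The next two lemmas are standard. We include their proofs for completeness.

\begin{lemma}\label{mult}
Let $R$ be the local ring of the center of a rational valuation $v$ on a model of $F/k$. Suppose that $R$ is regular, or that $k$ is infinite and $R$ has multiplicity less than $p$. Then $v$ is tamely generated.
\end{lemma}

\begin{proof}
The residue field of $R$ is $k$. In both cases, $R$ has a system of parameters $y$ generating an ideal of multiplicity $e<p$. Let $S=k[y]_{(y)}$ and $L=k(y)$. The henselization $R^h$ is a finite module of rank $e$ over $S^h\subset L^h$.

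The image of $R^h\otimes_{S^h}L^h\to F^h$ is a field containing $R$ and $L^h$, so that it equals $F^h$. Hence $[F^h\colon L^h]\le e<p$.
\end{proof}

\begin{lemma}\label{radical}
Let $F/L$ be a finite extension of valued fields with the same residue field, whose local degree $\ell$ is prime to $p$. Then $F^h=L(z_1,\dots,z_s)^h$, where
$$
z_i^{\ell_i}=u_i\in L^*,\qquad \ell=\ell_1\cdots\ell_s,
$$
and the monomials $z^J=z_1^{j_1}\cdots z_s^{j_s}$, for $0\le j_i<\ell_i$, have different values modulo $vL$.
\end{lemma}

\begin{proof}
By Ostrowski's lemma, $\ell=(vF\colon vL)$. Write $vF/vL$ as a direct sum of cyclic groups of orders $\ell_i$, generated by the values of certain $y_i\in F$. Since the residue fields coincide, there exist $u_i\in L$ with $u_i/y_i^{\ell_i}\in1+\m_F$. By Hensel's lemma, $u_i=z_i^{\ell_i}$ for some $z_i\in F^h$. The extension $L^h(z_1,\dots,z_s)/L^h$ has ramification index at least $\ell$, hence it is $F^h$.
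\end{proof}

\section{Specialization with fixed residue field}\label{secSpec}

Throughout this section, $K\subset\Omega$ are non-trivially valued fields \emph{with the same residue field} $k$, and $x\in\Omega$ is transcendental over $K$. The rank is arbitrary.

We extend the valuation $v$ to an algebraic closure $\Ob$, and denote by $\Kb\subset\Ob$ the algebraic closure of $K$. The group $\Gamma=v\Kb$ is divisible and non-trivial. In particular, it is densely ordered and has no endpoints.

For $y,y'\in\Ob^{\,*}$ we write $y\sim y'$ if $v(y-y')>v(y)$. For any subfield $N\subset\Ob$, consider the group of leading terms
$$
\RV(N)=N^*/(1+\m_N)\subset\RV(\Ob).
$$
The class of $y$ is denoted $\rv(y)$. Thus, $y\sim y'$ means that $\rv(y)=\rv(y')$.

\subsection{Algebraic points of minimal degree in a ball}

For $\delta\in v\Ob\cup\{-\infty\}$, consider the ball
$$
B=B(\delta)=\{y\in\Ob\mid v(y-x)>\delta\}.
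$$
If $\rho\notin B$ and $y\in B$, then $y-\rho\sim x-\rho$. Therefore,
\begin{equation}\label{noroot}
f\in K(X)^*\mbox{ has no zeros or poles in }B\ \Longrightarrow\ f(y)\sim f(x),\quad\forall\,y\in B.
\end{equation}

Suppose that $B$ meets $\Kb$. Let $\beta\in B\cap\Kb$ have minimal degree over $K$, and let $\chi\in K[X]$ be its minimal polynomial. The first lemma is the basic property of the minimal pairs of V. Alexandru, N. Popescu and A. Zaharescu \cite{APZ}.

\begin{lemma}\label{minimal}
If $a\in K[X]$ is non-zero and $\deg(a)<\deg(\chi)$, then $a(y)\sim a(x)$ for all $y\in B$. In particular, $\RV(K(\beta))\subset\RV(\Omega)$, and $K(\beta)$ has residue field $k$.
\end{lemma}

\begin{proof}
The roots of $a$ have smaller degree than $\beta$, so that they lie outside $B$ and (\ref{noroot}) applies. Every element of $K(\beta)^*$ is $a(\beta)$ for such a polynomial $a$.
\end{proof}

Let $s\ge1$ be the number of roots of $\chi$ in $B$, counted with multiplicities. Let $\partial_j$ be the Hasse derivatives, so that $f(X+Y)=\sum_j\partial_jf(X)Y^j$, and denote
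$$
c=\partial_s\chi(\beta)\in K(\beta).
$$

We need points with residue field $k$ at a prescribed distance from $\beta$, with some freedom in the leading term of this distance. They are obtained from binomials in $\chi$, as in MacLane's construction of key polynomials \cite{ML}. The argument for item (i) below goes back to Kaplansky \cite{Kap}; compare \cite[Prop.2.4]{NS}.

\begin{lemma}\label{circle}
Suppose that $\delta'\in\Gamma$ satisfies $\delta<\delta'<v(\beta-\rho)$ for all roots $\rho\in B$ of $\chi$.
\begin{enumerate}
\item[(i)] We have $c\ne0$, and $s$ is a power of $p$.
\item[(ii)] Let $e$ be the order of $\gamma=v(c)+s\delta'$ in $\Gamma/vK(\beta)$. Take any $a\in K[X]$ with $\deg(a)<\deg(\chi)$ and $v(a(\beta))=e\gamma$. Then $\chi^e-a$ has a root $\theta$ such that $K(\theta)$ has residue field $k$, and
$$
v(\theta-\beta)=\delta',\qquad(\theta-\beta)^{se}\sim a(\beta)/c^e.
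$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call a term $h_jY^j$ of a non-zero polynomial in $\Kb[Y]$ \emph{dominant} if $v(h_j)+j\delta'$ is minimal. If two polynomials have a unique dominant term, then so does their product. Its degree is the sum of their degrees, and its coefficient is equivalent under $\sim$ to the product of their coefficients.

Let $\rho$ be a root of $\chi$. The unique dominant term of $Y+\beta-\rho$ is $Y$ if $\rho\in B$, and it is the constant term otherwise. Hence, $cY^s$ is the unique dominant term of $\chi(\beta+Y)$. Similarly, if $a\in K[X]$ is non-zero and $\deg(a)<\deg(\chi)$, the unique dominant term of $a(\beta+Y)$ is $a(\beta)$.\smallskip

(i) Let $q$ be the largest power of $p$ dividing $s$. Since $p\nmid\binom sq$, the polynomial
$$
\partial_q\chi(\beta+Y)=\sum\nolimits_j\binom jq\,\partial_j\chi(\beta)\,Y^{j-q}
$$
has a unique dominant term, of degree $s-q$. As $\deg(\partial_q\chi)<\deg(\chi)$, this forces $s=q$.\smallskip

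(ii) The polynomial $(\chi^e-a)(\beta+Y)$ has two dominant terms, $c^eY^{se}$ and $-a(\beta)$. Thus, one of its linear factors has two dominant terms. This gives a root $\theta$ of $\chi^e-a$ with $v(\theta-\beta)=\delta'$. We have $\theta\in B$ and
$$
\chi(\theta)\sim c\,(\theta-\beta)^s,\qquad\chi(\theta)^e=a(\theta)\sim a(\beta).
$$

Any element of $K(\theta)$ may be written as
$$
\sum\nolimits_{0\le j<e}a_j(\theta)\chi(\theta)^j,\qquad a_j\in K[X],\quad\deg(a_j)<\deg(\chi).
$$
By Lemma \ref{minimal}, the $j$-th summand is zero or has value in $j\gamma+vK(\beta)$. These classes are pairwise different. Hence, an element of value zero is equivalent to $a_0(\theta)\sim a_0(x)$, and its residue lies in $k$.
\end{proof}

\subsection{The specialization theorem}

\begin{theorem}\label{spec}
Let $f_1,\dots,f_r\in K(X)^*$, and let $\ell$ be a positive integer prime to $p$. There exist a finite extension $K'\subset\Kb$ of $K$ with residue field $k$, and $\theta\in K'$ which is not a zero or a pole of any $f_i$, such that the following hold for all $i$.
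\begin{enumerate}
\item The values $v(f_i(\theta))$ and $v(f_i(x))$ have the same sign (positive, zero or negative).
\item If $\ell'\mid\ell$ and $f_i(x)$ is an $\ell'$-th power in $\Omega$, then $f_i(\theta)$ is an $\ell'$-th power in $K'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may replace $\Omega$ with a maximal intermediate field of $\Ob/\Omega$ having residue field $k$. Then $\Omega$ is henselian. Also, $v\Omega$ is divisible: if $v(y)\notin\lambda\,v\Omega$ for a prime $\lambda$, adjoining $y^{1/\lambda}$ does not change the residue field.

Next, we may replace $K$ with its relative algebraic closure in $\Omega$. Indeed, a solution over this larger field involves only $\theta$ and finitely many radicals, and these generate the required finite extension of the original field.

Now $K$ is henselian, and $vK$ is divisible by every $m$ prime to $p$. To see this, take $b\in K^*$ and $y\in\Omega$ with $v(y^m)=v(b)$. After multiplying $b$ by a unit of $\oo_K$ we have $b\sim y^m$. Then $b$ has an $m$-th root in $\Omega$, which lies in $K$. It follows that all elements of $\Gamma/vK$ have order a power of $p$.

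Let $N$ be either $\Omega$ or a finite extension of $K$ with residue field $k$. The group $vN$ is uniquely $\ell$-divisible. Thus, the exact sequence $1\to k^*\to\RV(N)\to vN\to0$ identifies $\RV(N)/\RV(N)^\ell$ with $k^*/k^{*\ell}$. We get a homomorphism
$$
\cl_N\colon\RV(N)\longrightarrow k^*/k^{*\ell},
$$
which we also apply to elements of $N^*$. By Hensel's lemma, $y\in N^*$ is an $\ell'$-th power if and only if $\cl_N(y)$ is an $\ell'$-th power.

If $N/K$ is finite, every element of $\RV(N)$ has a $p^j$-th power in $\RV(K)$, for some $j$. Since $p\nmid\ell$, we deduce that
\begin{equation}\label{compat}
\cl_N=\cl_\Omega\quad\mbox{on}\quad\RV(N)\cap\RV(\Omega).
\end{equation}

It suffices to find $\theta\in\Kb$ satisfying (1), such that $K(\theta)$ has residue field $k$ and
\begin{equation}\label{classes}
\cl_{K(\theta)}(f_i(\theta))=\cl_\Omega(f_i(x)),\qquad1\le i\le r.
\end{equation}

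Let $Z\subset\Kb$ be a non-empty finite set containing the zeros and poles of all $f_i$. Choose $\alpha\in Z$ such that $\epsilon=v(x-\alpha)$ is maximal. We distinguish two cases.\medskip

\noindent{\bf The ball $B(\epsilon)$ meets $\Kb$. }Let $\theta\in B(\epsilon)\cap\Kb$ have minimal degree. By Lemma \ref{minimal}, $K(\theta)$ has residue field $k$. Since $Z\cap B(\epsilon)=\emptyset$, we have $f_i(\theta)\sim f_i(x)$ by (\ref{noroot}). This gives (1), and (\ref{classes}) follows from (\ref{compat}).\medskip

\noindent{\bf The ball $B(\epsilon)$ does not meet $\Kb$. }In this case $\epsilon\notin\Gamma$. Otherwise, since $\Kb$ and $\Ob$ have the same residue field, we would have $x-\alpha\sim b$ for some $b\in\Kb$, and $\alpha+b\in B(\epsilon)$.\medskip

\noindent{\bf Claim. }There is a power $q$ of $p$ such that $\rv(x-\alpha)^q\in\RV(\Omega)$.\medskip

The conjugates of $x-\alpha$ over $\Omega$ have the form $x-\alpha'$ with $\alpha'\in\Kb$. They have value $\epsilon$ because $\Omega$ is henselian. Hence $v(\alpha-\alpha')\ge\epsilon$, and the inequality is strict because $\epsilon\notin\Gamma$. Thus, all roots of the minimal polynomial of $x-\alpha$ over $\Omega$ are equivalent to $x-\alpha$.

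Let $d$ be the degree of this polynomial, and $q$ the largest power of $p$ dividing $d$. Since $p\nmid\binom dq$, the $q$-th elementary symmetric function of the $d$ roots is equivalent to $\binom dq(x-\alpha)^q$. It belongs to $\Omega$, and the Claim follows.\medskip

Write $f_i=b_i\prod_{\rho\in Z}(X-\rho)^{n_{i,\rho}}$ with $b_i\in K^*$, and define
$$
s_i=\sum_{v(\alpha-\rho)>\epsilon}n_{i,\rho},\qquad c_i=b_i\prod_{v(\alpha-\rho)<\epsilon}(\alpha-\rho)^{n_{i,\rho}}.
$$
Consider the finite subset of $\Gamma\cup\{\pm\infty\}$ formed by $\pm\infty$, the values $v(\alpha-\rho)$ for $\rho\in Z$, and the values $-v(c_i)/s_i$ for $s_i\ne0$. Let $\delta_1,\delta_2$ be the consecutive elements of this set with $\delta_1<\epsilon<\delta_2$. For $y\in\Ob$ we have
\begin{equation}\label{annulus}
\delta_1<v(y-\alpha)<\delta_2\ \Longrightarrow\ f_i(y)\sim c_i\,(y-\alpha)^{s_i}.
\end{equation}
The sign of $v(f_i(y))$ is constant on this annulus, which contains $x$.

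The ball $B(\delta_1)$ contains $\alpha$. Let $\beta,\chi,s,c$ be attached to this ball as above. We may choose $\delta'\in\Gamma$ larger than $\delta_1$, and smaller than each of the finitely many values
$$
\delta_2,\qquad v(\alpha-\beta),\qquad v(\beta-\rho)\quad\mbox{for the roots $\rho\in B(\delta_1)$ of $\chi$},
$$
since all of them lie in $\Gamma\cup\{\infty\}$ and are larger than $\delta_1$.

Let $e$, $a$, $\theta$ be as in Lemma \ref{circle}. Then $K(\theta)$ has residue field $k$, and $\theta-\alpha\sim\theta-\beta$ has value $\delta'$. Hence $\theta$ lies in the annulus, and (1) holds for every choice of $a$. Moreover, by Lemma \ref{minimal},
$$
\eta:=\rv(\theta-\alpha)^{se}=\rv\left(a(\beta)/c^e\right)\in\RV(K(\beta))\subset\RV(\Omega).
$$

The integer $m=qse$ is a power of $p$, by Lemma \ref{circle} (i) and the structure of $\Gamma/vK$. Multiplying $a$ by a unit of $\oo_K$, we can give $\cl_\Omega(\eta)$ any value in $k^*/k^{*\ell}$. Since $q$ is prime to $\ell$, the Claim allows us to choose $a$ so that
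$$
\cl_\Omega(\eta^q)=\cl_\Omega\left(\rv(x-\alpha)^m\right).
$$
By (\ref{annulus}), we have
$$
\rv(f_i(\theta))^m=\rv(f_i(x))^m\left(\eta^q/\rv(x-\alpha)^m\right)^{s_i}.
$$
This element lies in $\RV(K(\theta))\cap\RV(\Omega)$, and its image under $\cl_\Omega$ is $\cl_\Omega(f_i(x))^m$. Since $m$ is prime to $\ell$, we deduce (\ref{classes}) from (\ref{compat}).
\end{proof}

\section{Approximation of rational places}\label{secMain}

\subsection{Lowering the dimension}

\begin{proposition}\label{step}
Let $v$ be a rational valuation on a function field $F/k$. Suppose that $k\subset E\subset E(x)\subset F$, where $x$ is transcendental over $E$, and $F/E(x)$ is finite with local degree prime to $p$. If all rational valuations on all finite extensions of $E$ are approximable, then $v$ is approximable.
\end{proposition}

\begin{proof}
If $v$ is trivial on $E$, then $E=k$. In this case $F$ has dimension one and $v$ is already discrete. Thus, we may assume that $v$ is non-trivial on $E$.

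Let $L=E(x)$. By Lemmas \ref{hensel} and \ref{radical}, we may assume that $F=L(z_1,\dots,z_s)$, with $z_i^{\ell_i}=u_i$ as in Lemma \ref{radical}. The monomials $z^J$ form a basis of $F/L$.

Take a pair $(A,g)$, and generators $a_1,\dots,a_r$ of $A$. Write
$$
a_j-\pi(a_j)=\sum\nolimits_Jf_{j,J}\,z^J,\qquad g^{-1}=\sum\nolimits_Jg_J\,z^J,\qquad f_{j,J},\,g_J\in L.
$$
The non-zero terms in the first sum have different values, so that all of them lie in $\m_F$. Hence, the elements $h_{j,J}=(f_{j,J}\,z^J)^\ell$ belong to $\m_L$.

We apply Theorem \ref{spec} to $K=E$, $\Omega=F$, and the non-zero rational functions among the $u_i$, $f_{j,J}$, $g_J$, $h_{j,J}$. We get a finite extension $E'/E$ with a rational valuation, and $\theta\in E'$ at which all these functions are defined, such that
$$
h_{j,J}(\theta)\in\m_{E'},\qquad u_i(\theta)=\zeta_i^{\ell_i}\quad\mbox{for some }\zeta_i\in E'.
$$

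Let $S\subset L$ be the ring of rational functions defined at $\theta$. The subring
$$
S[z_1,\dots,z_s]\simeq S[Z_1,\dots,Z_s]/(Z_1^{\ell_1}-u_1,\dots,Z_s^{\ell_s}-u_s)
$$
of $F$ contains $A$ and $g^{-1}$. It admits an $E$-algebra homomorphism $\sigma$ to $E'$, given by $x\mapsto\theta$, $z_i\mapsto\zeta_i$. Since $g$ is a unit in this ring, $\sigma(g)\ne0$.

We have $\sigma(f_{j,J}\,z^J)^\ell=h_{j,J}(\theta)\in\m_{E'}$. Therefore, $\sigma(a_j)\in\pi(a_j)+\m_{E'}$ for all $j$, so that $\sigma$ maps $A$ into $\oo_{E'}$ and preserves residues.

By hypothesis and Lemma \ref{arcs}, the pair $(\sigma(A),\sigma(g))$ admits an arc. Its composition with $\sigma$ is an arc for $(A,g)$.
\end{proof}

\subsection{Comparison with the hypothesis (R4)}

The next result goes in the opposite direction. Its proof is the usual passage from approximate to exact solutions by Newton's method.

\begin{proposition}\label{tube}
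Suppose that all rational valuations on $k(X_1,\dots,X_{n+1})$ are approximable. Then so are all rational valuations on function fields $F/k$ of dimension $n$.
\end{proposition}

\begin{proof}
Let $v$ be a rational valuation on $F$. Since $F/k$ is separable, $F=k(x)$ for a tuple $x=(x_1,\dots,x_{n+1})$ such that $x_{n+1}$ is separable algebraic over $k(x_1,\dots,x_n)$. Replacing some $x_i$ with their inverses, we may assume that all of them lie in $\oo_F$.

Let $f$ generate the kernel of $k[X]\to F$, $X\mapsto x$, and let $f'=\partial f/\partial X_{n+1}$. We have $f'(x)\ne0$. The $f$-adic valuation of $k(X)$ has residue field $F$. Its composition with $v$ is a rational valuation $v'$ on $k(X)$.

Take a pair $(A,g)$ for $v$, and generators $a_1=g,a_2,\dots,a_r$ of $A$. Write $a_j=P_j(x)/Q(x)$ with $P_j,Q\in k[X]$, and let $D=f'QP_1$. Since $D(x)\ne0$, the algebra
$$
A'=k\left[X,\ P_1/Q,\dots,P_r/Q,\ f/D^2\right]
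$$
is contained in the valuation ring of $v'$. The residue of $P_j/Q$ is $\pi(a_j)$, and that of $f/D^2$ is zero. An arc for $(A',D)$ yields $\xi\in\kt^{n+1}$ such that
$$
D(\xi)\ne0,\qquad\ord_tf(\xi)>2\ord_tD(\xi),\qquad P_j(\xi)/Q(\xi)\in\pi(a_j)+t\kt.
$$

We have $\ord_tf'(\xi)\le\ord_tD(\xi)$. By Newton's lemma in the last variable, $f$ has a zero $\xi'\equiv\xi\pmod{tD(\xi)}$. Since $Q$ and $P_1$ divide $D$, we get
$$
Q(\xi')\ne0,\qquad P_1(\xi')\ne0,\qquad P_j(\xi')/Q(\xi')\in\pi(a_j)+t\kt.
$$
The homomorphism $k[x,1/Q(x)]\to\kl$ given by $x\mapsto\xi'$ restricts to an arc for $(A,g)$.
\end{proof}

The following proposition is a version, with control of the dimension, of the transfer from (R4) to valued fields in \cite{ADF}. It rests on J. Robinson's existential definition of a henselian discrete valuation ring.

\begin{proposition}\label{R4A}
The statement {\rm(R4)}$_n$ holds if and only if all rational valuations on function fields of dimension at most $n$, over all fields of characteristic $p$, are approximable.
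\end{proposition}

\begin{proof}
A function field $F/k$ with a discrete rational valuation embeds into $\kl$. If $k$ is large, it is therefore existentially closed in $F$. This proves one implication.

Assume (R4)$_n$, and let $v$ be a rational valuation on a function field $F/k$ of dimension at most $n$. The field $k_1=\kl$ is large, because it is henselian \cite{Pop}.

Since $v$ is rational, every finite-dimensional $k$-subspace of $F$ has a basis $(e_i)$ with pairwise different values. The rule
$$
v_1\left(\sum\nolimits_ie_i\otimes c_i\right)=\min\{v(e_i)\mid c_i\ne0\}
$$
defines a valuation on the domain $F\otimes_kk_1$. On its field of fractions $F_1$, this valuation is trivial on $k_1$ and has residue field $k_1$.

Take a pair $(A,g)$ for $v$, and generators $a_1,\dots,a_r$ of $A$. The elements $b_j=(a_j-\pi(a_j))/t$ satisfy $v_1(b_j)>0$. Fix a prime $\lambda\ne p$. By Hensel's lemma, there exist $y_j\in F_1^h$ with
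$$
y_j^\lambda=1+t\,b_j^\lambda.
$$

The function field $F_1(y_1,\dots,y_r)/k_1$ has dimension at most $n$ and admits a rational valuation. By (R4)$_n$, its finitely generated subalgebra $k_1[A,g^{-1},y_1,\dots,y_r]$ admits a $k_1$-algebra homomorphism $\varphi$ to $k_1$.

If $\ord_t\varphi(b_j)<0$, then $\ord_t\varphi(y_j)^\lambda=1+\lambda\ord_t\varphi(b_j)$, which is impossible. Thus, $\varphi(b_j)\in\kt$ for all $j$, and $\varphi$ restricts to an arc for $(A,g)$.
\end{proof}

These three propositions give the main result. In its statement, the ground field runs over all fields of characteristic $p$.

\begin{theorem}\label{main}
For each $n\ge0$, the following conditions are equivalent.
\begin{enumerate}
\item The statement {\rm(R4)}$_n$ holds.
\item In dimension at most $n$, all rational valuations are approximable.
\item In dimension at most $n+1$, all tamely generated rational valuations are approximable.
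\item In dimension at most $n+1$, all rational valuations admitting local uniformization are approximable.
\item For $m\le n+1$, all rational valuations on $k(X_1,\dots,X_m)$ are approximable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Leftrightarrow$ (2) is Proposition \ref{R4A}.

(2) $\Rightarrow$ (3). There is nothing to prove in dimension zero. If $F/k(y_1,\dots,y_m)$ has local degree prime to $p$, with $1\le m\le n+1$, we apply Proposition \ref{step} to $E=k(y_1,\dots,y_{m-1})$ and $x=y_m$.

(3) $\Rightarrow$ (4) is a consequence of Lemma \ref{mult}.

(4) $\Rightarrow$ (5) holds because these valuations have a center on $\mathbb P^m_k$.

(5) $\Rightarrow$ (2) is Proposition \ref{tube}.
\end{proof}

\subsection{Dimension four and elimination of ramification}

\begin{corollary}\label{four}
Let $F$ be a function field of dimension at most four over any field $k$ of characteristic $p$. Every tamely generated rational valuation $v$ on $F$ is approximable. In particular, $v$ is approximable in each of the following cases.
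\begin{enumerate}
\item It admits local uniformization.
\item The field $k$ is infinite, and $v$ has a center of multiplicity less than $p$ on some model.
\end{enumerate}
If such a valuation exists and $k$ is large, then $k$ is existentially closed in $F$.
\end{corollary}

\begin{proof}
By \cite[Thm.1.1]{CP}, varieties of dimension at most three over any field admit a resolution of singularities. Hence, all valuations on their function fields admit local uniformization. By \cite[Thm.5]{KK}, a large field is existentially closed in any function field having a rational valuation which admits local uniformization. Thus, (R4)$_3$ holds, and we may apply Theorem \ref{main} and Lemma \ref{mult}. The last statement holds because $F$ embeds into $\kl$.
\end{proof}

The problem of \emph{elimination of ramification} asks for a transcendence basis $y$ such that $F$ lies in the absolute inertia field of $k(y)$; see \cite{Ku19}. Elimination of \emph{wild} ramification only asks that $F$ lie in the absolute ramification field. For a rational valuation there is no residue extension, so that this weaker condition says precisely that the valuation is tamely generated.

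\begin{corollary}\label{elim}
Suppose that, over all fields of characteristic $p$, all rational valuations in dimension at most $n$ are tamely generated. Then all of them are approximable, and {\rm(R4)}$_n$ holds. In particular, elimination of wild ramification for rational valuations implies {\rm(R4)}.
\end{corollary}

\begin{proof}
Condition (2) of Theorem \ref{main} is trivial in dimension zero. If it holds for some $m<n$, then condition (3) and our hypothesis show that it holds for $m+1$.
\end{proof}

The method says nothing about the valuations whose local degree is divisible by $p$ over every transcendence basis. Indeed, the proof of Theorem \ref{spec} controls leading terms only up to $p$-power exponents. By the induction in Corollary \ref{elim}, if (R4) fails, then every non-approximable rational valuation of least dimension is of this kind.

\end{document}
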